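\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\spex}{\mathrm{spex}}
\newcommand{\SPEX}{\mathrm{SPEX}}
\newcommand{\mSPEX}{\textrm{m-SPEX}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}

\title{Spectral Tur\'an problems for sparse bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a bipartite graph whose smallest color class has $k+1\ge 2$ vertices. We prove that if $\ex(n,F)=o(n^{3/2}/\sqrt{\log n})$, then for large $n$ every $n$-vertex $F$-free graph of maximum spectral radius contains $K_{k,n-k}$, and its spectral radius is $\sqrt{kn}+c(F)+o(1)$ for a constant $c(F)$. Earlier general theorems of this kind assumed $\ex(n,F)=O(n)$. The leading term is the same for infinite forbidden families, and for these the hypothesis is best possible. We determine $c(F)$ for the $1$-subdivision of every graph of minimum degree at least two. In general, however, $c(F)$ is uncomputable: no algorithm approximates it, even for connected bipartite graphs with $\ex(n,F)=O(n^{1+\varepsilon})$. The same construction shows that a question of He, Li and Feng on minor-free spectral extremal graphs has no algorithmic answer.
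\end{abstract}

\section{Introduction}

For a family of graphs $\cF$, let $\ex(n,\cF)$ and $\spex(n,\cF)$ be the largest number of edges and the largest adjacency spectral radius of an $n$-vertex graph with no subgraph in $\cF$. The graphs attaining $\spex(n,\cF)$ are the \emph{spectral extremal graphs}, and they form the set $\SPEX(n,\cF)$. If no member of $\cF$ is bipartite, then the chromatic number determines both functions asymptotically, by the Erd\H{o}s--Stone--Simonovits theorem and its spectral version \cite{NikESB}. For bipartite graphs the order of $\ex(n,F)$ is rarely known. It is open even for $C_8$.

The spectral problem can nevertheless be solved exactly in some of these cases. Let $S_{n,k}^+$ be the join of $K_k$ with a graph that has $n-k$ vertices and one edge. Nikiforov \cite{NikPaths} conjectured that $\SPEX(n,C_{2k+2})=\{S^+_{n,k}\}$ for $k\ge2$ and large $n$. Cioab\u a, Desai and Tait \cite{CDT} proved this, and Kuang, Liu, Sun, Wang and Zeng \cite{KLSWZ} showed that it suffices for $n$ to be linear in $k$. Similar answers were found for disjoint even cycles by Fang, Zhai and Lin \cite{FZL}, and for even cycles through a common vertex by Desai \cite{Desai}. These proofs use the Erd\H{o}s--Gallai theorem to control the edges near a vertex, so they depend on the shape of the forbidden graph.

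General results are known in two ranges. If $\ex(n,\cF)=O(n)$, then the theorem of Byrne, Desai and Tait \cite{BDT} describes the spectral extremal graphs; see also Wu, Kang and Ni \cite{WKN}. If $\alpha>3/2$, then Xu, Gao and Chang \cite{XGC} showed that $\ex(n,\cF)=O(n^\alpha)$ is equivalent to $\spex(n,\cF)=O(n^{\alpha-1})$, so the spectral problem is as hard as the classical one. Even cycles of length at least six, long theta graphs and subdivisions lie between these ranges. In this paper we treat that intermediate range in general.

Call $\cF$ \emph{subcritical} if
\[
\ex(n,\cF)=o\!\left(\frac{n^{3/2}}{\sqrt{\log n}}\right).
\]
Such a family has a bipartite member. Let $k(\cF)+1$ be the least size of a color class in a proper $2$-coloring of a member of $\cF$. If $k(\cF)=0$, then a star is forbidden and $\spex(n,\cF)$ is bounded. We leave this case aside.

\begin{theorem}\label{thm:main}
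Let $\cF$ be a subcritical family with $k=k(\cF)\ge1$. Then $\spex(n,\cF)=(1+o(1))\sqrt{kn}$.

If $\cF$ is finite and $n$ is sufficiently large, then every graph in $\SPEX(n,\cF)$ is a join $Q\vee X$, where $Q$ has $k$ vertices and the maximum degree of $X$ is bounded in terms of $\cF$. Moreover, there is a constant $c(\cF)$ such that
\[
\spex(n,\cF)=\sqrt{kn}+c(\cF)+o(1).
\]
\end{theorem}

Some condition near $n^{3/2}$ is necessary, since the first conclusion implies $\ex(n,\cF)\le(\frac12\sqrt k+o(1))n^{3/2}$. For infinite families, even the logarithm cannot be improved.

\begin{theorem}\label{thm:sharp}
For every $k\ge2$ and $C>0$ there is a family $\cF$ with $k(\cF)=k$ and $\ex(n,\cF)=O(n^{3/2}/\sqrt{\log n})$ such that $\spex(n,\cF)\ge C\sqrt n$ for all large $n$.
\end{theorem}

The closest earlier estimates that we know are those of Cai, Zeng and Zhang \cite{CZZ}. They give sharp bounds on the spectral radius when every subgraph on $m$ vertices has at most $Cm^p$ edges. We do not claim the order of magnitude $\sqrt n$, or the special role of the exponent $3/2$, as new. A density condition alone, however, identifies neither the constant $k$ nor the extremal graphs.

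\begin{remark}
Let $\cF$ be finite and subcritical, and let $t$ exceed the degree bound in Theorem~\ref{thm:main}. The graphs $Q\vee X$ contain no $k+1$ disjoint copies of $K_{1,t}$. Adding this star forest to $\cF$ therefore leaves $\SPEX(n,\cF)$ unchanged for large $n$, and it makes the Tur\'an number linear. In this way the results of \cite{BDT,WKN} on finite families become applicable to all finite subcritical families.
\end{remark}

Theorem~\ref{thm:main} reduces the spectral problem to a question about graphs of bounded degree. We answer that question for subdivisions. The \emph{$1$-subdivision} of $H$ is obtained by replacing each edge with a path of length two. If $H$ has minimum degree $\delta$, call an induced subtree $T$ of $H$ \emph{light} if each vertex of $T$ has fewer than $\delta$ neighbors outside $T$.

\begin{theorem}\label{thm:sub}
Let $F$ be the $1$-subdivision of a graph $H$ with $k+1$ vertices and minimum degree $\delta\ge2$. Put $D=\delta-2$ if $H$ has a light subtree, and $D=\delta-1$ otherwise. For sufficiently large $n$, every graph in $\SPEX(n,F)$ has the form $K_k\vee X$, where all but $O(1)$ vertices of $X$ have degree $D$. In particular, $c(F)=(k+D-1)/2$.

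If $\delta=2$, then $X$ consists of $\min\{\nu-1,\lfloor (n-k)/2\rfloor\}$ disjoint edges and isolated vertices. Here $\nu$ is the least number of edges leaving a light subtree, and $\nu=\infty$ if there is no light subtree.
\end{theorem}

If $H$ has two adjacent vertices of degree two, then $\nu=2$ and the extremal graph is $S_{n,k}^+$. This contains the results of \cite{CDT,FZL,Desai} for large $n$ and even cycles of length at least six. For the $1$-subdivision of $K_s$ with $s\ge3$, we get $\spex(n,F)=\sqrt{(s-1)n}+s-\frac52+o(1)$.

One would like a similar description of $c(F)$ for every subcritical $F$. Our second main result shows that none exists.

\begin{theorem}\label{thm:uncomp}
Fix $0<\varepsilon<1/2$. There is no algorithm which, given a connected bipartite graph $F$ with $k(F)\ge1$ and $\ex(n,F)=O(n^{1+\varepsilon})$, and given a positive integer $m$, returns a rational number within $1/m$ of $c(F)$.
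\end{theorem}

So the first term of $\spex(n,F)$ can be read off from $F$, while the second cannot even be approximated. Since $\spex(n,F)$ can be computed for each $n$, there is also no computable bound on how fast the error term in Theorem~\ref{thm:main} tends to zero. For comparison, Li and Liu \cite{LiLiu} proved that exact comparison of hypergraph Tur\'an densities is undecidable, although those densities can be approximated to any accuracy. Cs\'oka \cite{Csoka} proved undecidability for local rules on graphs of bounded degree.

The proof of Theorem~\ref{thm:uncomp} uses the theorem of Bowen, Chapman, Lubotzky and Vidick \cite{BCLV,BCV} behind their disproof of the Aldous--Lyons conjecture. Our task is to express its local rules by one forbidden subgraph, which has to be bipartite and sparse enough for Theorem~\ref{thm:main} to apply.

Finally, let $\mSPEX(n,F)$ be the set of $n$-vertex graphs of maximum spectral radius with no $F$-minor. He, Li and Feng \cite{HLF} asked for which graphs $F$ this set equals $\SPEX(n,F)$, and \cite{Desai} closes with the same question.

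\begin{theorem}\label{thm:minor}
Fix $0<\varepsilon<1/2$. There is no algorithm which, given a connected bipartite graph $F$ with $\ex(n,F)=O(n^{1+\varepsilon})$, decides whether $\SPEX(n,F)=\mSPEX(n,F)$ for all sufficiently large $n$.
\end{theorem}

\section{Organization and Notation}

Forbidden graphs are assumed to have no isolated vertices, so $\ex(n,\cF)$ is nondecreasing in $n$. We write $|G|$, $e(G)$, $\Delta(G)$ and $\lambda(G)$ for the order, size, maximum degree and spectral radius of $G$. The closed neighborhood of a vertex $v$ is $N[v]$. Logarithms have base $2$. A \emph{cactus} is a connected graph in which every block is an edge or a cycle.

Given $\cF$ with $k=k(\cF)$, we fix $t$ such that $K_{k+1,t}$ contains a member of $\cF$. The graph $K_{k,n-k}$ is $\cF$-free, so
\begin{equation}\label{eq:lower}
\spex(n,\cF)\ge\sqrt{k(n-k)}.
\end{equation}

Section~\ref{sec:lemmas} collects lemmas. In Section~\ref{sec:structure} we find the structure of the extremal graphs, and in Section~\ref{sec:proofs} we prove Theorems~\ref{thm:main}, \ref{thm:sharp} and \ref{thm:sub}. Section~\ref{sec:single} replaces a family of cacti by a single forbidden graph. Section~\ref{sec:rules} expresses local rules by cacti and proves Theorem~\ref{thm:uncomp}. Theorem~\ref{thm:minor} is proved in Section~\ref{sec:minor}.

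\section{Spectral and extremal lemmas}\label{sec:lemmas}

We use two known bounds on Tur\'an numbers.

\begin{lemma}[\cite{BS,CL}]\label{lem:known}
For every $g\ge2$ we have $\ex(n,C_{2g})=O(n^{1+1/g})$. If $F$ is the $1$-subdivision of a simple graph, then $\ex(n,F)=O(n^{3/2-\eta})$ for some $\eta>0$.
\end{lemma}

\begin{lemma}\label{lem:common}
If $G$ is $\cF$-free and $U\subseteq V(G)$, then at most $t|U|^{k+1}$ vertices have more than $k$ neighbors in $U$.
\end{lemma}

\begin{proof}
Any $k+1$ vertices of $U$ have fewer than $t$ common neighbors.
\end{proof}

The next lemma is the standard walk expansion for a join. Let $w_j(Y)$ be the number of walks of length $j$ in a graph $Y$, and put $\Phi_Y(z)=\sum_{j\ge0}w_j(Y)z^{-j-1}$.

\begin{lemma}\label{lem:join}
Fix $k\ge1$ and $\Delta$. Let $|Q|=k$, $|X|=N$ and $\Delta(X)\le\Delta$, with $N$ large. Then $\lambda(Q\vee X)$ is the unique $z>\max\{k,\Delta\}$ with $\Phi_Q(z)\Phi_X(z)=1$, and
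\[
\lambda(Q\vee X)=\sqrt{kN}+\frac{e(Q)}k+\frac{e(X)}N+O(N^{-1/2}).
\]
\end{lemma}

\begin{proof}
Put $\lambda=\lambda(Q\vee X)\ge\sqrt{kN}$. Let $x_Q,x_X$ be the two parts of the Perron vector, with sums $s_Q,s_X$. From $(\lambda I-A(Q))x_Q=s_X\mathbf 1$ we get $s_Q=s_X\Phi_Q(\lambda)$, and similarly $s_X=s_Q\Phi_X(\lambda)$. Both series decrease in $z$, which gives the first statement. Expanding them gives
\[
\lambda^2=kN\left(1+\frac{2e(Q)/k+2e(X)/N}{\lambda}+O(\lambda^{-2})\right),
\]
and the second statement follows.
\end{proof}

The last two lemmas will bound the Tur\'an number of the graph constructed in Section~\ref{sec:single}.

\begin{lemma}\label{lem:cactus}
Let $M$ be a bipartite cactus with no cycle shorter than $2g$, where $g\ge2$. There is a constant $C$ such that every bipartite graph $G$ with $n$ vertices and at least $Cn^{1+1/g}$ edges contains $M$, with a prescribed color class of $M$ in a prescribed side of $G$.
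\end{lemma}

\begin{proof}
Let $h=|M|$, and let $\mathcal L$ consist of $2g$ and the cycle lengths of $M$. Suppose that $G$ has a nonempty subgraph in which, for each vertex $v$, each $j\in\mathcal L$ and each set $Z$ of at most $h$ other vertices, some $j$-cycle passes through $v$ and avoids $Z$. Then we can embed $M$ one block at a time, starting on either side.

Otherwise we can order the vertices as $v_1,\dots,v_n$, and choose $j_i\in\mathcal L$ and sets $Z_i\not\ni v_i$ of size at most $h$, so that $Z_i$ meets every $j_i$-cycle through $v_i$ in $G[v_i,\dots,v_n]$. For some $j$, at least $e(G)/|\mathcal L|-hn$ edges $v_iv_{i'}$ have $i<i'$, $j_i=j$ and $v_{i'}\notin Z_i$. Choose $R\subseteq V(G)$ uniformly at random, and retain such an edge if $v_i,v_{i'}\in R$ and $Z_i\cap R=\emptyset$. Each is retained with probability at least $2^{-h-2}$. The retained graph has no $j$-cycle, as we see by considering the earliest vertex of such a cycle. Lemma~\ref{lem:known} now gives $e(G)=O(n^{1+1/g})$.
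\end{proof}

The following breadth-first search argument is in the spirit of \cite{BS,FS}. Its repeated use on nested subgraphs follows an idea of Kostochka and Pyber \cite{KP}.

\begin{lemma}\label{lem:link}
Let $q,h\ge2$ be integers and put $a=1/(16qh^q)$. Let $G$ be a bipartite graph with at most $n$ vertices and average degree at least $D\ge n^{1/q}/a$. Then there are a vertex $v$, an integer $j\le q$, and a subgraph $G'\subseteq G-v$ of minimum degree at least $aDn^{-1/q}$, such that every vertex on one side of $G'$ is joined to $v$ by $h$ internally disjoint paths of length $j$ in $G$.
\end{lemma}

\begin{proof}
Pass to a connected subgraph of minimum degree at least $D/2$. Take a breadth-first search tree with levels $L_0,L_1,\dots$, and put $n_i=|L_0|+\dots+|L_i|$ and $\theta=Dn^{-1/q}/8$. For some $i<q$ we have $n_{i+1}\le n^{1/q}n_i$, and then $L_0\cup\dots\cup L_{i+1}$ spans at least $n_iD/4\ge2\theta n_{i+1}$ edges. Every edge joins consecutive levels. Hence for some $m<q$ there is a subgraph $G_1$ of minimum degree at least $\theta>h^q$ between $L_m$ and $L_{m+1}$.

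For $w\in V(G_1)\cap L_{m+1}$, let $N_w$ be its neighborhood in $G_1$. Choose a tree vertex $v(w)$ of greatest depth $i$ having at least $h^{-i}|N_w|$ members of $N_w$ among its descendants, itself included. The root has this property, and $i<m$ because $\theta>h^q$. By maximality, more than $h$ children of $v(w)$ have descendants in $N_w$. So $w$ is joined to $v(w)$ by $h$ internally disjoint paths of length $m+1-i$.

Keep only the edges from each $w$ to the descendants of $v(w)$. For some depth $i$, at least $e(G_1)/(qh^q)$ of these edges have $v(w)$ at depth $i$. They split into vertex-disjoint graphs according to $v(w)$. One of these graphs has at least $\theta/(2qh^q)$ times as many edges as vertices, and it contains the required $G'$.
\end{proof}

\section{The structure of the extremal graphs}\label{sec:structure}

In this section $\cF$ is subcritical, $k=k(\cF)\ge1$, and $G$ is an $\cF$-free graph on $\{1,\dots,n\}$. Put $\lambda=\lambda(G)$, and let $x$ be a nonnegative unit eigenvector for $\lambda$ with $x_1\ge\dots\ge x_n$. We first show that almost all of $\lambda=2\sum_{uv\in E(G)}x_ux_v$ comes from the edges at a bounded number of vertices.

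\begin{lemma}\label{lem:tail}
For every $\eta>0$ there is an integer $h$ such that, for large $n$,
\[
\sum_{uv\in E(G),\ u,v\ge2^h}x_ux_v\le\eta\sqrt n .
\]
\end{lemma}

\begin{proof}
For $0\le i\le\log n$, let $V_i=\{v:2^i\le v<2^{i+1}\}$ and $a_i=2^{i/2}x_{2^i}$. For $i\ge1$ we have $a_i^2\le2\sum_{v\in V_{i-1}}x_v^2$, so $\sum a_i^2\le3$. For $i\le j$, let $e_{ij}$ count the edges with one end in $V_i$ and the other in $V_j$. Lemma~\ref{lem:common} gives the first of the bounds
\[
e_{ij}\le k2^j+t2^{i(k+2)},\qquad e_{ij}\le2^{j-i}\ex(2^{i+1},\cF).
\]
The second follows by splitting $V_j$ into at most $2^{j-i}$ sets of size at most $2^i$.

Let $I=\log n/(4k+8)$. Put $D_i=k$ for $i\le I$, and $D_i=2^{-i}\ex(2^{i+1},\cF)$ for $i>I$. In both cases $e_{ij}\le D_i2^j+tn^{1/4}$. Since $x_v\le a_i2^{-i/2}$ on $V_i$ and $x_v\le1$, the sum in the statement is at most
\[
tn^{1/4}(1+\log n)^2+\Big(\sum_{i\ge h}a_iD_i2^{-i/2}\Big)\Big(\sum_ja_j2^{j/2}\Big)
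\le o(\sqrt n)+3\sqrt{2n}\,\Big(\sum_{i\ge h}D_i^22^{-i}\Big)^{1/2},
\]
by the Cauchy--Schwarz inequality. In the last sum, the terms with $i\le I$ total at most $k^22^{1-h}$. Each term with $i>I$ is $o(1/i)=o(1/\log n)$, because $\cF$ is subcritical. These terms therefore total $o(1)$.
\end{proof}

Let $L=\{1,\dots,k\}$, and put $\sigma=\sum_{v\in L}x_v$.

\begin{lemma}\label{lem:stab}
We have $\lambda\le(1+o(1))\sqrt{kn}$. If $\lambda\ge(1-o(1))\sqrt{kn}$, then every $v\in L$ has $x_v=1/\sqrt{2k}+o(1)$ and degree $(1-o(1))n$.
\end{lemma}

\begin{proof}
Let $a^2=\sum_{v\in L}x_v^2$ and $b^2=1-a^2$, with $a,b\ge0$. Given $\eta$, take $h$ as in Lemma~\ref{lem:tail} with $2^h>k$, and let $W=\{v:v<2^h\}$. By Lemma~\ref{lem:common}, all but $O(1)$ vertices have at most $k$ neighbors in $W$, and the entries of $x$ on those neighbors sum to at most $\sigma$. Hence
\[
\lambda\le2\sigma\sum_{v\notin W}x_v+2\eta\sqrt n+O(1)\le(2\sigma b+2\eta)\sqrt n+O(1).
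\]
As $\eta$ is arbitrary, $\lambda\le(2\sigma b+o(1))\sqrt n$. Now $\sigma\le a\sqrt k$ and $2ab\le1$, which proves the first statement.

Under the second hypothesis both inequalities are asymptotically tight. So $a^2,b^2\to1/2$ and $x_v\to1/\sqrt{2k}$ for $v\in L$. For such $v$, the eigenvalue equation gives $(1-o(1))\sqrt{n/2}=\lambda x_v\le k+b\sqrt{d(v)}$, and so $d(v)=(1-o(1))n$.
\end{proof}

Now suppose that $\cF$ is finite and $G\in\SPEX(n,\cF)$. By \eqref{eq:lower}, both parts of Lemma~\ref{lem:stab} apply. Let $R$ be the common neighborhood of $L$, and let $\cE=V(G)\setminus(L\cup R)$, so that $|\cE|=o(n)$. Every vertex outside $L$ has fewer than $t$ neighbors in $R$, since $G$ contains no $K_{k+1,t}$. We remove $\cE$ by the method of \cite{CDT,Desai}.

\begin{lemma}\label{lem:empty}
For large $n$, the set $\cE$ is empty.
\end{lemma}

\begin{proof}
Suppose that $v\in\cE$. Form $G'$ by changing the neighborhood of $v$ to $L$. Then $G'$ is $\cF$-free, because in a forbidden subgraph we could replace $v$ by an unused vertex of $R$. If $\lambda x_v<\sigma$, then $x^TA(G')x\ge\lambda$ and $(A(G')x)_v\ne\lambda x_v$, which gives $\lambda(G')>\lambda$. Therefore $\lambda x_v\ge\sigma$, and in particular $x_v>0$.

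Each $u\in R$ has degree at most $k+t+|\cE|=o(n)$, so $x_u\le\sqrt{d(u)}/\lambda=o(1)$. The vertex $v$ misses a vertex of $L$ and has fewer than $t$ neighbors in $R$. Its neighbors outside $\cE$ therefore have total weight at most
\[
\sigma-x_k+o(1)\le\Big(1-\frac1{2k}\Big)\sigma\le\Big(1-\frac1{2k}\Big)\lambda x_v.
\]
So the restriction $y$ of $x$ to $\cE$ satisfies $A(G[\cE])y\ge\frac{\lambda}{2k}y$ entrywise, and $\lambda(G[\cE])\ge\lambda/(2k)$. But Lemma~\ref{lem:stab}, applied to $G[\cE]$, gives $\lambda(G[\cE])=O(\sqrt{|\cE|})=o(\sqrt n)$. This contradicts \eqref{eq:lower}.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:sharp} and \ref{thm:sub}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement follows from \eqref{eq:lower} and Lemma~\ref{lem:stab}. For finite $\cF$, Lemma~\ref{lem:empty} gives $G=G[L]\vee G[R]$ with $\Delta(G[R])<t$. Let $f(N)$ be the maximum of $e(Q)/k+e(X)/N$ over all $\cF$-free graphs $Q\vee X$ with $|Q|=k$ and $|X|=N$. All such $X$ have $\Delta(X)<t$, so Lemma~\ref{lem:join} gives
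\begin{equation}\label{eq:f}
\spex(n,\cF)=\sqrt{kn}+f(n-k)+O(n^{-1/2}).
\end{equation}

It remains to show that $f$ converges. Let $h$ be the largest order of a member of $\cF$, and let $Q\vee X$ attain $f(N)$. Whenever a connected graph on at most $h$ vertices occurs in $X$ but has fewer than $h$ disjoint copies, delete the vertices of a maximal collection of disjoint copies. Each isomorphism type is treated at most once, so we reach a graph $X'$ after deleting $O(1)$ vertices. If every component of a graph on at most $h$ vertices occurs in $X'$, then the whole graph occurs in $X'$. Thus the join of $Q$ with any number of disjoint copies of $X'$ is $\cF$-free. It follows that $\liminf f\ge f(N)-O(1/N)$, and so $f$ has a limit $c(\cF)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We construct a random graph $G_n$ on $n$ vertices. Take a set $B$ of size $\lceil n/2\rceil$ and, for each power of two $m$ in $[n^{0.9},n/4]$, a set $A_m$ of size $m$. The remaining vertices are isolated. For large $n$ there are $s\ge(\log n)/11$ values of $m$. Join each vertex of $A_m$ to each vertex of $B$ independently with probability
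\[
p_m=\frac{10C}{\sqrt{m\log n}}\le n^{-0.45}.
\]
The following three properties hold with probability tending to $1$.

First, there are at least $p_mm|B|/2$ edges between $A_m$ and $B$ for every $m$. The vector equal to $|B|^{-1/2}$ on $B$ and to $(sm)^{-1/2}$ on $A_m$ then gives $\lambda(G_n)\ge5C\sqrt{s|B|/\log n}\ge C\sqrt n$.

Second, $G_n$ contains no $K_{3,9}$, since the expected number of copies is at most $n^{12-27\cdot0.45}=o(1)$.

Third, every set of $u\ge2$ vertices spans $O(u^{3/2}/\sqrt{\log u})$ edges, with a constant depending only on $C$. For $u\le n^{0.1}$, the probability that some $u$-set spans $5u$ edges is at most $n^u(u^2n^{-0.45})^{5u}\le n^{-u/4}$. For $u>n^{0.1}$, the expected number of edges in a $u$-set is at most
\[
u\sum_m\min\{m,u\}p_m\le\mu:=\frac{70Cu^{3/2}}{\sqrt{\log n}}.
\]
By Chernoff's bound, the set spans $6\mu$ or more edges with probability at most $2^{-6\mu}$. Since $\mu/(u\log n)\to\infty$, a union bound applies.

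Fix such a graph $G_n$ for each large $n$. Let $\cF$ consist of the graphs without isolated vertices that lie in no $G_n$ and in no $K_{k,m}$. The third property gives the bound on $\ex(n,\cF)$. The second gives $K_{k+1,k+9}\in\cF$, so $k(\cF)=k$. The first gives the bound on $\spex(n,\cF)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
We regard $F$ as the incidence graph on $V(H)\cup E(H)$. Every component of $H$ has at least as many edges as vertices, so $k(F)=k$. By Lemma~\ref{lem:known}, Theorem~\ref{thm:main} applies.

For a subtree $T$ of $H$, let $F_T$ be the subgraph of $F$ induced by $V(T)$ and those edges of $H$ that meet $V(T)$ but are not in $E(T)$. A vertex $a\in V(T)$ has degree $d_H(a)-d_T(a)$ in $F_T$. We claim that, for $|Q|=k$ and $|X|$ large,
\begin{equation}\label{eq:FT}
F\subseteq Q\vee X\quad\text{if and only if}\quad F_T\subseteq X\text{ for some subtree }T.
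\end{equation}
The set $(V(H)\setminus V(T))\cup E(T)$ is independent in $F$ and has size $k$. Deleting it leaves $F_T$ and isolated vertices, which proves one direction. Conversely, suppose that $F-S\subseteq X$ with $|S|\le k$. Put $A=V(H)\setminus S$ and $B=E(H)\cap S$, so that $|B|<|A|$. Consider the graph on $A$ formed by the edges of $B$ with both ends in $A$. Each edge of $B$ meets at most one of its components, so some component meets fewer edges of $B$ than it has vertices. This component is a tree $T$ that meets no other edge of $B$, and hence $F_T\subseteq F-S$.

By \eqref{eq:FT}, a spectral extremal graph has the form $K_k\vee X$. Taking $T$ to be a vertex of degree $\delta$ shows that $\Delta(X)\le\delta-1$.

Suppose that some subtree $T$ has $d_H(a)-d_T(a)<\delta$ for all its vertices $a$, and take a smallest one. If it had a chord $uv$, we could delete the interior of the $u$--$v$ path in $T$, with all branches attached to that interior, and add $uv$. This preserves the degrees of the remaining vertices and contradicts minimality. So $T$ is light.

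If $H$ has no light subtree, it follows that every $F_T$ has a vertex of degree at least $\delta$. If $T$ is light, then $F_T$ is a star forest of maximum degree at most $\delta-1$, so $X$ has only $O(1)$ vertices of degree $\delta-1$. Also, every $F_T$ has a vertex of degree at least $\delta-1$, as we see from a vertex of degree at most one in $T$. In both cases, then, $X$ has $O(1)$ vertices of degree above $D$, and $K_k\vee X_0$ is $F$-free whenever $\Delta(X_0)\le D$.

Take $X_0$ on $n-k$ vertices with $\Delta(X_0)\le D$ and at most one vertex of degree below $D$. Suppose that $X$ has $y$ vertices of degree below $D$. Then $w_1(X)-w_1(X_0)\le O(1)-y$, and $w_j(X)-w_j(X_0)\le O(j\delta^j)$ for $j\ge2$. At $z=\spex(n,F)$, Lemma~\ref{lem:join} gives
\[
0\le\Phi_X(z)-\Phi_{X_0}(z)\le(O(1)-y)z^{-2}+O(z^{-3}).
\]
Thus $y=O(1)$, and the value of $c(F)$ follows from Lemma~\ref{lem:join}.

If $\delta=2$, then $X$ is a matching with isolated vertices. The graph $F_T$ has maximum degree at most one exactly when $T$ is light, and it then has one edge for each edge leaving $T$. So the last statement follows from \eqref{eq:FT}.
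\end{proof}

\section{From a family of cacti to one forbidden graph}\label{sec:single}

We now show that a single subcritical graph can impose any finite list of forbidden bipartite cacti of large girth on the bounded-degree part $X$.

\begin{proposition}\label{prop:single}
Let $d\ge2$ and $g\ge5$. Let $\cM$ be a finite family of bipartite cacti with no cycle shorter than $2g$. From these data one can compute a connected bipartite graph $F$, with $k=k(F)\ge1$ and $\ex(n,F)=O(n^{1+2/g})$, for which the following hold whenever $|Q|=k$.
\begin{enumerate}
\item[(a)] If $\Delta(X)\le d$ and $X$ is $\cM$-free, then $Q\vee X$ is $F$-free.
\item[(b)] If $\Delta(X)>d$ and $|X|\ge|F|$, then $Q\vee X$ contains $F$.
\item[(c)] There is a constant $C$ such that if $\Delta(X)\le d$, and $X$ contains a member of $\cM$ and has at least $C$ vertices of degree $d$, then $Q\vee X$ contains $F$.
\end{enumerate}
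\end{proposition}

\begin{proof}
Let $\cM=\{M_1,\dots,M_r\}$. Denote the color classes of $M_i$ by $A_i,B_i$, and put $m_i=|A_i|$. Let $M_0=K_{1,d+1}$, with $A_0$ its center and $B_0$ its leaves. Take the disjoint union of $M_0,\dots,M_r$ and one more star $K_{1,d+1}$, and join the center $a^*$ of this star to one vertex of each of $B_0,\dots,B_r$. The result is a bipartite cactus $M^*$.

Put $\beta=1+\sum_{i\ge1}(m_i-1)$ and $u=g\beta$. For each $i\ge1$, add $m_i-1$ new vertices, called \emph{hubs}. Join each $a\in A_i$ to each of these hubs $b$ by $d+1$ new, internally disjoint paths
\[
a=p_0,\ p_1,\ \dots,\ p_{2u+1}=b.
\]
On each path, attach $d$ leaves to each of $p_2,p_4,\dots,p_{2u}$. This defines $F$.

Let $F_i$ consist of $M_i$ with its hubs, paths and leaves. It has $P_i=(d+1)m_i(m_i-1)$ paths. Let $A$ be the color class of $F$ containing $a^*$. It has $\alpha_i=m_i+uP_i$ vertices in $F_i$, and the other class has at least as many. So $A$ is the smaller class, and $k+1=|A|=2+\sum_{i\ge1}\alpha_i$.

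For (b), place the independent set $A\setminus A_0$ in $Q$. What remains is $K_{1,d+1}$ and isolated vertices. For (c), suppose that $M_i\subseteq X$. Place in $Q$ the set $A\setminus V(F_i)$, the hubs of $F_i$, and the vertices $p_1,p_3,\dots,p_{2u-1}$ of each path of $F_i$. These are $k$ independent vertices. What remains is $M_i$, some copies of $K_{1,d}$, and isolated vertices. This graph embeds greedily in $X$ if $C$ is large.

For (a), suppose that $F\subseteq Q\vee X$, and let $S$ be the set of vertices of $F$ placed in $Q$. Then $\Delta(F-S)\le d$. The set $S$ meets both of the stars $K_{1,d+1}$ that we started with, so $|S\cap V(F_i)|\le\alpha_i-1$ for some $i\ge1$. We show that $S$ misses $M_i$, which gives the contradiction $M_i\subseteq X$.

On a path of $F_i$, let $\Gamma_j$ consist of $p_{2j-1}$, $p_{2j}$ and the leaves at $p_{2j}$, for $1\le j\le u$. Each $\Gamma_j$ spans a $K_{1,d+1}$, so it meets $S$. Call the path \emph{costly} if some $\Gamma_j$ contains two vertices of $S$. If there are $e$ costly paths and $y$ hubs of $F_i$ in $S$, then
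\begin{equation}\label{eq:budget}
|S\cap V(M_i)|+y+e\le m_i-1.
\end{equation}
On a path that is not costly, $p_{2j+1}\notin S$ forces $p_{2j}\in S$, since $p_{2j}$ has $d+2$ neighbors. This in turn gives $p_{2j-1}\notin S$. So if the hub of such a path is outside $S$, then $p_1\notin S$.

Suppose that a hub $b$ of $F_i$ is outside $S$. Every $a\in A_i\setminus S$ has at most $d$ neighbors outside $S$, so one of its $d+1$ paths to $b$ is costly. Then $|S\cap A_i|+e\ge m_i$, contrary to \eqref{eq:budget}. Hence $y=m_i-1$, and \eqref{eq:budget} shows that $S$ misses $M_i$.

It remains to bound $\ex(n,F)$. A graph with $n$ vertices and $C'n^{1+2/g}$ edges has a bipartite subgraph $G$ of minimum degree at least $C'n^{2/g}/2$. Apply Lemma~\ref{lem:link} $2\beta$ times in succession, with $q=2g\beta=2u$ and $h=|F|$. For large $C'$ we obtain nested subgraphs, the last of which, $G^*$, has minimum degree at least $C''n^{1/g}$, where $C''\to\infty$ with $C'$. We also obtain $2\beta$ distinct vertices outside $G^*$. Each such vertex $v$ is joined to every vertex on one side of $G^*$ by $h$ internally disjoint paths of some length $j(v)\le2u$.

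At least $\beta$ of these vertices lie on the same side of $G$, and we choose the hubs among them. By Lemma~\ref{lem:cactus}, embed $M^*$ in $G^*$ with $A\cap V(M^*)$ on the opposite side. To join a vertex $a$ to a hub $v$, walk $2u+1-j(v)$ steps from $a$ through unused vertices of $G^*$. By parity, we arrive on the side of $G^*$ that is linked to $v$. One of the $h$ paths from there to $v$ has no used vertex in its interior. When all the paths are in place, add the leaves greedily. This embeds $F$.
\end{proof}

\section{Local rules and the proof of Theorem \ref{thm:uncomp}}\label{sec:rules}

A \emph{test} consists of a finite nonempty set $\Sigma$, a finite subset $\mathcal K$ of the free group on $\Sigma$, and a family $\mathcal D$ of subsets of $\mathcal K$. A \emph{finite action} assigns to each $s\in\Sigma$ a permutation $x\mapsto xs$ of a finite nonempty set $\Omega$. A point $x\in\Omega$ \emph{passes} the test if $\{w\in\mathcal K:xw=x\}\in\mathcal D$. Otherwise it \emph{fails}.

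\begin{theorem}[Bowen, Chapman, Lubotzky and Vidick \cite{BCLV,BCV}]\label{thm:AL}
There is an algorithm that turns a Turing machine into a test with the following properties. If the machine halts, then there is a finite action in which every point passes. If it does not halt, then there is $\eta_0>0$ such that in every finite action at least a proportion $\eta_0$ of the points fail.
\end{theorem}

In the language of \cite{BCLV}, a subgroup test is a distribution on finitely many conditions of this form. It has a perfect finitely described strategy in the first case, and sofic value less than $1$ in the second. We have merged the conditions by requiring a point to satisfy all of them.

We cannot forbid $C_4$ or odd cycles with subcritical bipartite graphs, and we have no colors or orientations at our disposal. We get around this by forcing the vertices into large near-cliques, whose sizes then serve as colors.

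\begin{proposition}\label{prop:rules}
Given a test and $g\ge5$, one can compute an even integer $d\ge2$, a finite family $\cM$ of bipartite cacti and a bipartite cactus $J$, all with no cycle shorter than $2g$, such that the following hold.
\begin{enumerate}
\item[(a)] Every member of $\cM$ has at least $d+3$ vertices. Every connected $\cM$-free graph with at least $d+3$ vertices is $J$-free.
\item[(b)] If there is a finite action in which every point passes, then there is a finite $d$-regular $(\cM\cup\{J\})$-free graph $X_0$ with an edge that lies in no triangle.
\item[(c)] There is a constant $C$ with the following property. Let $0\le\eta<1/C$, and let $X$ be an $(\cM\cup\{J\})$-free graph with $\Delta(X)\le d$ in which at most $\eta|X|$ vertices have degree below $d$. Then there is a finite action in which at most a proportion $C\eta$ of the points fail.
\end{enumerate}
\end{proposition}

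\begin{proof}
We first express the test by forbidden trees whose vertices have types, and then express the types by cacti.

\medskip\noindent\textbf{Typed trees.}
Choose $r\ge1$ such that $\mathcal K$ lies in the ball $W$ of radius $r$ in the free group. A \emph{view} is a map $\phi:W\to\{1,\dots,|W|\}$ such that $\{w\in\mathcal K:\phi(w)=\phi(1)\}\in\mathcal D$.

Let $P$ be the union of the $4$-cycles $o,(s,1),(s,2),(s,3)$ for $s\in\Sigma$, which share only the vertex $o$. The \emph{labels} are the views $\phi$, with \emph{position} $o$, and the triples $(\phi,s,i)$, with position $(s,i)$. The \emph{compatible} pairs of labels are the consecutive pairs in the sequences
\[
\phi,\ (\phi,s,1),\ (\phi,s,2),\ (\phi,s,3),
\]
and the pairs $\{(\phi,s,3),\psi\}$ such that $\psi(w)=\phi(sw)$ whenever $w,sw\in W$.

The \emph{types} are the integers $1,\dots,b$. Those up to $2|\Sigma|$ are \emph{fillers}, and the others are identified with the labels. A vertex whose type is a label is \emph{labeled}. Let $\cT$ consist of all typed trees of the following kinds.
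\begin{enumerate}
\item[(T1)] An edge between two fillers.
\item[(T2)] A star with $p-m+1$ filler leaves, whose center has a label $p$ with a position of degree $m$ in $P$.
\item[(T3)] An edge between labeled vertices with incompatible labels.
\item[(T4)] A path on three labeled vertices whose ends have the same position.
\item[(T5)] A path of labeled vertices, of length between $1$ and $4r$, whose ends are views $\phi,\psi$ with $\phi(1)=\psi(1)$.
\end{enumerate}
Each of these trees has between $2$ and $b+4r$ vertices.

\medskip\noindent\textbf{The cacti.}
Put $\gamma=2(b+1)^2$. Choose $\ell\equiv2\pmod4$ with $\ell\ge\max\{2g,\,6\gamma+2,\,b+4r+8\}$, and put $d=20\ell$.

For $q\ge4\ell$, define a cactus $J_q$ on $q$ vertices as follows. Take $j\in\{1,2,3,4\}$ with $j\equiv q-1\pmod4$. Intersect $j-1$ cycles of length $\ell$ and one cycle of length $q-(j-1)(\ell-1)$ at a single vertex, the \emph{root}. All these lengths are at least $\ell$ and congruent to $2$ modulo $4$. Let $J=J_{d+1}$, and let $\cM$ consist of the following graphs.
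\begin{enumerate}
\item[(M1)] The tree obtained from $K_{1,d}$ by attaching $b+1$ new leaves to each of $b+1$ of its leaves.
\item[(M2)] Every graph obtained from $J$ by adding a pendant edge twice in succession.
\item[(M3)] The cycle $C_\ell$ with a copy of $J_{d/2+1}$ rooted at each of two adjacent vertices.
\item[(M4)] For each $T\in\cT$, the graph obtained as follows. At each vertex of $T$, of type $p$ say, root a copy of $J_{d+1-p}$. Then attach $p$ leaves to each of two fixed non-root vertices of this copy.
\end{enumerate}
Each of these has at least $d+3$ vertices. Together with (M2), this gives (a).

\medskip\noindent\textbf{Proof of (b).}
Take a finite action on $\Omega$ in which every point passes. Choose greedily a coloring $\chi:\Omega\to\{1,\dots,|W|\}$ such that $\chi(xw)\ne\chi(x)$ whenever $w\in W$ and $xw\ne x$. Then $\phi_x(w)=\chi(xw)$ defines a view $\phi_x$.

Form a graph $Z$ as follows. Give each $x\in\Omega$ the label $\phi_x$. For each $s\in\Sigma$, connect $x$ to $xs$ through three new vertices with labels $(\phi_x,s,1)$, $(\phi_x,s,2)$, $(\phi_x,s,3)$, in this order. Then attach leaves of type $1$ until the degree of every vertex equals its type. By construction, $Z$ contains no member of $\cT$, and all its cycle lengths are divisible by $4$.

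Take $d!$ disjoint copies of $Z$ and, for each $p$, divide the vertices of type $p$ into groups of size $d+1-p$. Record this arrangement as a bipartite multigraph between the copies and the groups, with one edge for each vertex of each copy. Every finite multigraph has finite covers of arbitrarily large girth, because free groups are residually finite. A cover describes another arrangement of the same kind. We may therefore assume that the multigraph has girth greater than $2d$.

Make each group a clique, and call the resulting graph $X_0$. It is $d$-regular. A cycle that uses both an edge of a clique and an edge of a copy of $Z$ gives a closed trail in the multigraph, so it is longer than $2d$. Hence no edge of a copy of $Z$ lies in a triangle. Also, every cycle of length at most $2d$ and congruent to $2$ modulo $4$ lies in one group. The groups are disjoint and have at most $d$ vertices, so $X_0$ contains neither $J$, nor (M2), nor (M3).

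In a copy of (M1), one of the $b+1$ special neighbors of the center $v$ would lie in the group of $v$. It has at most $b$ neighbors outside $N[v]$, so there is no such copy.

In a copy of (M4), each $J_{d+1-p}$ lies in a group of some type $p'\le p$. At most $(p-p')+2p'$ vertices are available for its $2p$ leaves. Thus $p'=p$, and $J_{d+1-p}$ fills the group. The vertices of $T$ therefore have the correct types and lie in different groups. So $T$ lies in a copy of $Z$, a contradiction.

\medskip\noindent\textbf{Proof of (c).}
A \emph{near-clique} of $X$ is a nonempty set $B$ of at most $d+1+2\gamma$ vertices, each having degree $d$ and at least $d-\gamma$ neighbors in $B$. Each vertex of $B$ is nonadjacent to at most $3\gamma$ others in $B$. By Dirac's theorem, every subset of $B$ of size at least $\ell$ spans a Hamiltonian graph. Consequently,
\begin{equation}\label{eq:span}
\text{any $q\ge4\ell$ vertices of $B$ span a copy of $J_q$, with any prescribed root.}
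\end{equation}
Since $X$ is $J$-free, $|B|\le d$. Two near-cliques with a common vertex share at least $d-2\gamma$ of its neighbors, so their union is again a near-clique. Hence the maximal near-cliques are disjoint. Call those with at least $d+1-b$ vertices \emph{clusters}. Any two vertices of a cluster have more than $\ell$ common neighbors in it.

Call a vertex \emph{$j$-deep} if all vertices within distance $j$ of it have degree $d$, and \emph{deep} if it is $4$-deep.

\begin{claim}
Every $1$-deep vertex $v$ lies in a cluster.
\end{claim}

At most $b$ neighbors of $v$ have $(b+1)^2$ or more neighbors outside $N[v]$, since otherwise we find (M1) greedily. Remove them from $N[v]$. At least $d+1-b$ vertices remain, and each has at most $(b+1)^2+b\le\gamma$ neighbors outside the remaining set. This set is a near-clique, which proves the claim.

Give the vertices of a cluster $B$ the type $d+1-|B|\in\{1,\dots,b\}$. Call an edge \emph{inner} if it lies in a cluster. Let $Z$ now be the typed graph formed by the edges between different clusters. A vertex of type $p$ has at least $p$ neighbors outside its cluster. If it is $2$-deep, then these are all neighbors in $Z$.

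\begin{claim}\label{cl:sep}
No cycle of length at most $\ell$ contains both an inner edge and an edge of $Z$.
\end{claim}

Given such a cycle, repeatedly replace an inner edge by a path of two inner edges until the length is exactly $\ell$. The ends of an edge of $Z$ on the cycle lie in different clusters. By \eqref{eq:span}, we can root a copy of $J_{d/2+1}$ at each end, inside its cluster and otherwise off the cycle. This is (M3), so the claim holds.

\begin{claim}\label{cl:trees}
The graph $Z$ contains no member of $\cT$ on deep vertices.
\end{claim}

Suppose that $T$ is such a tree, and write $B_u$ for the cluster of $u\in V(T)$. These clusters are distinct. Otherwise we could close a path of $T$ through a common neighbor of its ends in their cluster, contrary to Claim~\ref{cl:sep}.

For each $u\in V(T)$, of type $p$, use \eqref{eq:span} to span $B_u$ by a copy of $J_{d+1-p}$ rooted at $u$. The two fixed non-root vertices of this copy are within distance two of $u$, so each has $p$ neighbors in $Z$. Choose these as leaves. Suppose that a leaf lies in one of the clusters $B_{u'}$, or is chosen twice. The corresponding edges of $Z$, a path in $T$ (possibly empty), and at most two inner paths of length two then form a cycle of length at most $|T|+6\le\ell$. It has edges of both kinds, contrary to Claim~\ref{cl:sep}. So the leaves are new and distinct, and we have found (M4). This proves the claim.

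By (T2), (T3) and (T4), every $5$-deep labeled vertex has exactly one labeled $Z$-neighbor in each position adjacent to its own, and the labels are compatible. By (T1), every $5$-deep filler has a labeled $Z$-neighbor.

Let $\Omega$ be the set of deep vertices whose type is a view, and write $\phi_x$ for the view of $x\in\Omega$. For $s\in\Sigma$, put $xs=y$ if $Z$ has a walk from $x$ to $y$ through deep labeled vertices with positions $o,(s,1),(s,2),(s,3),o$. By (T4), this is a partial injection on $\Omega$. Extend it arbitrarily to a permutation.

Let $x\in\Omega$ be $(4r+5)$-deep, and let $w\in W$. Then $xw$ is reached from $x$ using only the partial injections and their inverses, along a walk of length at most $4r$ through deep labeled vertices. Compatibility gives $\phi_{xw}(1)=\phi_x(w)$. If $xw=x$, this says that $\phi_x(w)=\phi_x(1)$. If $xw\ne x$, the walk contains a path between these two points, so (T5) gives $\phi_x(w)\ne\phi_x(1)$. Since $\phi_x$ is a view, $x$ passes.

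At most $\eta d^{4r+6}|X|$ vertices are not $(4r+5)$-deep, and every other vertex is within distance three of $\Omega$. If $\eta d^{4r+6}\le1/2$, it follows that $|\Omega|\ge|X|/(2d^4)$. Thus (c) holds with $C=2d^{4r+10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uncomp}]
Fix $g\ge\max\{5,2/\varepsilon\}$. Given a Turing machine, apply Theorem~\ref{thm:AL} and Proposition~\ref{prop:rules} to obtain $d$, $\cM$ and $J$. Apply Proposition~\ref{prop:single} to $\cM\cup\{J\}$ to obtain $F$, and put $k=k(F)$. Then $F$ is subcritical, and by \eqref{eq:f}, $c(F)$ is the limit of the largest value of $e(Q)/k+e(X)/|X|$ over $F$-free joins $Q\vee X$. By Proposition~\ref{prop:single}(b), these joins have $\Delta(X)\le d$ when $|X|$ is large. So $c(F)\le(k+d-1)/2$.

If the machine halts, take $Q=K_k$, and let $X$ consist of copies of $X_0$ and $O(1)$ isolated vertices. The join is $F$-free by Proposition~\ref{prop:single}(a), so $c(F)=(k+d-1)/2$.

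Suppose that the machine does not halt, and let $Q\vee X$ be $F$-free. By Proposition~\ref{prop:single}(c), either $X$ has $O(1)$ vertices of degree $d$, or $X$ is $(\cM\cup\{J\})$-free. In the second case, Theorem~\ref{thm:AL} and Proposition~\ref{prop:rules}(c) show that a fixed positive proportion of the vertices of $X$ have degree below $d$. Hence $c(F)<(k+d-1)/2$.

If we could approximate $c(F)$, then running through $m=1,2,\dots$ would eventually confirm this strict inequality whenever it holds. The machines that do not halt would then be recursively enumerable, which is false.
\end{proof}

\section{An application to the minor-free spectral Tur\'an problem}\label{sec:minor}

We use the same construction, but now we leave $J$ out of the forbidden family. Small components are then allowed.

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Given a Turing machine, obtain $d$ and $\cM$ as before. Let $F$ be given by Proposition~\ref{prop:single} for the family $\cM$, and put $k=k(F)$.

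Since $d$ is even, there are $d$-regular graphs on $d+1$ and on $d+2$ vertices. Both are $\cM$-free by Proposition~\ref{prop:rules}(a). Their disjoint unions give $d$-regular $\cM$-free graphs of every large order.

By Theorem~\ref{thm:main} and Proposition~\ref{prop:single}(b), a spectral extremal graph of large order $n$ has the form $Q\vee X$ with $\Delta(X)\le d$. For every $j$ we have $w_j(Q)\le k(k-1)^j$ and $w_j(X)\le(n-k)d^j$. Equality holds throughout exactly when $Q=K_k$ and $X$ is $d$-regular. Lemma~\ref{lem:join} and Proposition~\ref{prop:single} therefore give
\begin{equation}\label{eq:spex}
\SPEX(n,F)=\{K_k\vee X:\ X\text{ is a $d$-regular $\cM$-free graph on $n-k$ vertices}\}.
\end{equation}

Suppose that the machine halts. For large $n$, some $X$ in \eqref{eq:spex} consists of $X_0$ and small components. Contracting an edge of $X_0$ that lies in no triangle creates a vertex of degree $2d-2>d$. By Proposition~\ref{prop:single}(b), $K_k\vee X$ has an $F$-minor. So $\SPEX(n,F)\ne\mSPEX(n,F)$ for all large $n$.

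Suppose that the machine does not halt. By Proposition~\ref{prop:rules}(a), and by part (c) of that proposition with $\eta=0$, every component of a graph $X$ in \eqref{eq:spex} has at most $d+2$ vertices. Every minor $X'$ of $X$ then has components of at most $d+2$ vertices and $\Delta(X')\le d$. So $K_k\vee X'$ is $F$-free by Proposition~\ref{prop:single}(a). Every minor of $K_k\vee X$ is a subgraph of some such $K_k\vee X'$, because at most $k$ branch sets meet $K_k$. Thus no graph in \eqref{eq:spex} has an $F$-minor. Since graphs with no $F$-minor are $F$-free, $\SPEX(n,F)=\mSPEX(n,F)$ for all large $n$.

A decision procedure for this equality would therefore solve the halting problem.
\end{proof}

Our results do not cover Tur\'an numbers between $n^{3/2}/\sqrt{\log n}$ and $n^{3/2}$. In particular, they do not recover the cases of \cite{Desai} that contain a $C_4$. The family in Theorem~\ref{thm:sharp} is infinite, and we do not know whether the logarithm matters for a single graph.

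\begin{question}
Let $F$ be a bipartite graph with $k(F)\ge1$. Does $\ex(n,F)=o(n^{3/2})$ imply $\spex(n,F)=(1+o(1))\sqrt{k(F)n}$? Does $\ex(n,F)=O(n^{3/2})$ imply $\spex(n,F)=O(\sqrt n)$?
\end{question}

\end{document}
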